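\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\fh}{\mathfrak{h}}
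\newcommand{\eps}{\varepsilon}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Desc}{\operatorname{Desc}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title{The half-twisted model of a manifold with exceptional holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We attach to a compact manifold with holonomy in $G_2$ or $\Spin(7)$ a graded vertex algebra with finite-dimensional weight spaces. It is obtained from the smooth chiral de Rham complex by BRST reduction of one superconformal sector. For all but countably many values of the volume, its elements are the chiral primaries, it is a direct sum of unitary irreducible modules over the Shatashvili--Vafa algebra, and its Euler characteristic is the elliptic genus.
\end{abstract}

\tableofcontents

\section{Introduction}

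On a compact Calabi--Yau manifold, the sheaf cohomology of the holomorphic chiral de Rham complex (CDR) is an $N=2$ superconformal vertex algebra with finite-dimensional weight spaces, and its character is the elliptic genus \cite{MSV,BL}. Physicists know it as the large volume limit of the half-twisted sigma model \cite{Kap,Wit}. For a K3 surface it is a unitary $N=4$ module related to Mathieu moonshine \cite{Song}.

A manifold with holonomy $G_2$ or $\Spin(7)$ has only the smooth CDR. Building on \cite{BZHS,Hel09,EHKZ}, Rodr\'iguez D\'iaz \cite{RD} proved that in the $G_2$ case its global sections contain two commuting copies of the Shatashvili--Vafa algebra \cite{SV}. He also raised the questions of $\Spin(7)$ and of the topological twist. Later work constructed embeddings of this kind for geometries with torsion \cite{AAG,DGG}. The algebra of smooth sections, however, has infinite-dimensional weight spaces, and so has no character.

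Heluani \cite[1.5--1.7 and 4.20]{Hel17} proposed to regard such embeddings as the first step of a program. One should next take the BRST cohomology of one of the two sectors. He posed three problems about the result: to show that its weight spaces are finite-dimensional, to study its character, and to understand it as a module over the other sector. One motivation is the decomposition of the elliptic genus of a $\Spin(7)$-manifold into Shatashvili--Vafa characters found in \cite{BHKPW}.

The candidate differential is due to de Boer, Naqvi and Shomer \cite{dBNS}; see \cite{ACSST} for $\Spin(7)$. Each sector contains a Virasoro minimal model, whose representations grade the states by a degree $k$. The operator $Q$ is the part of $G_{-1/2}$ that raises $k$. These authors showed that $Q^2=0$, described a ring of chiral primaries, and expected $Q$ to have no cohomology on descendants.

In the CDR this expectation fails: the cohomology of $Q$ is infinite-dimensional already in degree one and weight one (Proposition \ref{prop:naive}). The reason is that the operator $D=L_0-k/2$ of the twisted sector, which is $Q$-exact in an $N=2$ theory, is not exact here. But $D$ acts on the cohomology as a derivation. We define the \emph{half-twisted model} $\cH(M)$ to be its generalized kernel, and we address Heluani's three problems for this algebra.

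\begin{thm}
Let $M$ be a compact Riemannian manifold with holonomy contained in $G_2$ or $\Spin(7)$. Then $\cH(M)=\bigoplus_k\cH^k$ is a graded vertex superalgebra with finite-dimensional weight spaces, and it contains the untwisted Shatashvili--Vafa sector. For all but countably many constant rescalings of the metric:
\begin{enumerate}[(i)]
\item every class in $\cH^k$ contains exactly one chiral primary;
\item every $\cH^k$ is a direct sum of unitary irreducible modules over the Shatashvili--Vafa algebra;
\item the alternating sum of the characters of the $\cH^k$ is the elliptic genus of $M$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:main} is the precise statement. For holonomy $\Spin(7)$ it realizes the series
\[
q^{-1/2}+\bigl(8-\tfrac13\chi(M)\bigr)+276\,q^{1/2}+2048\,q+\cdots
\]
of \cite{BHKPW} by three unitary modules built from $M$. For $G_2$ the elliptic genus is zero and $\cH^k\cong\cH^{3-k}$. In that case $\cH(M)$ contains information that the genus cannot see: for full holonomy the weight $\frac12$ part of $\cH^1$ has dimension $b_2+b_3$, the mirror invariant of \cite{SV}.

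Section \ref{sec:va} contains the algebra of the half twist. Section \ref{sec:cdr} describes the CDR in normal coordinates and gives it a Hermitian form, and Section \ref{sec:hol} recalls the geometry that we use. The theorem is proved in Section \ref{sec:main}, with the longer computations and estimates deferred to Section \ref{sec:comp}.

The proof has four steps. First we construct the two sectors in a moving frame. We need a formula for the supercurrents in such a frame, and it leads to a short proof that they commute, for both groups. Second, we show that $D$ is elliptic on each weight space, which gives finiteness. Third, we develop Hodge theory in the formal large volume expansion. The Hermitian form on the CDR is indefinite, but it is definite on the formal ground states of the twisted sector. Finally we return to actual metrics. Here exponentially small corrections could destroy complete reducibility, and we exclude them by proving Gevrey estimates on a half-plane. This step uses the real analyticity of Einstein metrics.

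Some questions remain. We do not know whether the countable exceptional set can be removed. In the $G_2$ case we compute $\dim\cH^k$ only in weights $0$ and $\frac12$, and bound it in higher weights. We also make no claim about the existence of the unitary sigma model on $M$.

\section{Vertex superalgebras}\label{sec:va}

We follow the conventions of \cite{Kac}. For $a$ of conformal weight $w$ we write $a_r=a_{(r+w-1)}$. Repeated indices are summed. The two geometries are treated together, with the following data and with $h:=h_1$.
\[
\begin{array}{c|c|c|c|c|c}
\sH&n&\ell&c_0&h_0,\dots,h_\ell&\sA^0,\dots,\sA^\ell\\ \hline
G_2&7&3&7/10&0,\ 1/10,\ 3/5,\ 3/2&\Lambda^0,\ \Lambda^1,\ \Lambda^2_7,\ \Lambda^3_1\\
\Spin(7)&8&2&1/2&0,\ 1/16,\ 1/2&\Lambda^0,\ \Lambda^1,\ \Lambda^2_7
\end{array}
\]
Here $\Lambda^k=\Lambda^k\CC^n$, the space $\Lambda^2_7$ is the orthogonal complement of the complexified Lie algebra $\fh$ of $\sH$, and $\Lambda^3_1$ is spanned by the $G_2$ three-form $\varphi$.

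\subsection{The Shatashvili--Vafa algebras}

Let $F$ be the vertex algebra of $n$ free fermions, $[{\psi_a}_\lambda\psi_b]=\delta_{ab}$. The currents in $\fh\subset F_1=\Lambda^2$ generate an affine algebra of level one. Let $\cA$ be its commutant. The conformal vector $\omega$ of $\cA$ has central charge $c_0$, and there is a classical decomposition
\begin{equation}\label{eq:branch}
F=\bigoplus_{k=0}^{\ell}F^k,\qquad F^k=L(c_0,h_k)\otimes L_{\fh}(\sA^k),
\end{equation}
where $L_\fh(\sA^k)$ is the level one module with lowest space $\sA^k$. Indeed, $F$ is a sum of products of unitary modules. The level one modules have lowest weights $0,\frac25$ for $G_2$ and $0,\frac7{16},\frac12$ for $\Spin(7)$. Total weights must lie in $\frac12\ZZ$, and the multiplicities are then read off from the weights $\le\frac32$.

The weights of $F^k$ lie in $\frac k2+\ZZ_{\ge0}$, and its lowest space is $\sA^k\subset\Lambda^k\subset F_{k/2}$. The minimal model fusion rules \cite{Wang} give
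\begin{equation}\label{eq:fusion}
F^k{}_{(j)}F^l\subset\bigoplus\bigl\{F^m:\ |k-l|\le m\le k+l,\ m\equiv k+l \bmod 2\bigr\}.
\end{equation}

For $\Spin(7)$ we have $\cA=L(\frac12,0)$. For $G_2$ the algebra $\cA$ is the tricritical Ising superalgebra, generated by $\Phi=\frac16\varphi_{abc}\psi_a\psi_b\psi_c$. The irreducible $\cA$-modules in $F$ are then $L(c_0,h_k)\oplus L(c_0,h_{3-k})$ for $k=0,1$. The modes of $\Phi$ exchange the two summands, and for every $k$ the mode $\Phi_{k-3/2}$ sends the $\omega$-primary vector of weight $h_k$ to a nonzero multiple of the one of weight $h_{3-k}$.

\begin{definition}
A \emph{sector} of a vertex superalgebra $V$ is an embedding $\cA\subset V$ together with an odd vector $G$, subject to two conditions.
\begin{enumerate}[(S1)]
\item $V$ is a direct sum of irreducible $\cA$-modules that occur in $F$, and its $L(c_0,h_k)$-isotypic components $V^k$ satisfy \eqref{eq:fusion}.
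\item $G$ is $\omega$-primary of weight $h$. The vectors $G$ and $L=\frac12G_{(0)}G$ satisfy the Neveu--Schwarz relations, and $L-\omega$ commutes with $\cA$.
\end{enumerate}
We call $k$ the \emph{degree} and write $\pi_k$ for the projection onto $V^k$.
\end{definition}

The \emph{flat model} is the tensor product of $F$ with $n$ free bosons $\alpha_a$, with $G=\psi_a\alpha_a$. Put $S=G_{(0)}$, and put $X=-5\omega$ for $G_2$ and $X=8\omega$ for $\Spin(7)$. Shatashvili and Vafa \cite{SV} showed that in the flat model the brackets close on the \emph{generators} $G,L,X,SX$, together with $\Phi$ and $K=S\Phi$ for $G_2$. The brackets are also listed in \cite[\S2]{RD}. For $G_2$ there is in addition the relation \cite{FO}
\begin{equation}\label{eq:null}
4:\!GX\!:-\,2:\!\Phi K\!:-\,4\,\partial SX-\partial^2G=0 .
\end{equation}
These brackets and this relation define the Shatashvili--Vafa algebra. A module over it is \emph{unitary} if it has a positive definite Hermitian form with $G_r^*=G_{-r}$, $\omega_m^*=\omega_{-m}$ and $\Phi_r^*=-\Phi_{-r}$.

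\begin{lemma}\label{lem:SV}
In any sector $L$ has central charge $3n/2$, and the generators satisfy the relations of the Shatashvili--Vafa algebra.
\end{lemma}

\begin{proof}
Skew-symmetry gives $G_{1/2}\omega=hG$ and $G_{3/2}\omega=0$. If $c$ is the central charge, then $c_0=2L_2\omega=hG_{3/2}G=2hc/3$. Hence $c=3n/2$.

The $\cA$-module $\cA G$ is irreducible of lowest weight $h$. The operator $x=L_{-1}-\omega_{-1}$ commutes with $\cA$. The vectors $x^jG$ are nonzero and have distinct weights for $L-\omega$, because $G$ is primary of positive weight for $L-\omega$. So $\CC[\partial]\cA G\cong\CC[x]\otimes\cA G$, and this space, with its actions of $\cA$ and $\partial$, is the same in every sector.

For generators $a,b\in\cA$, both sides of the relations giving $[a_\lambda G]$ and $[a_\lambda Sb]$ have coefficients in this space. So do the terms of \eqref{eq:null}. These relations therefore hold as in the flat model. The brackets inside $\cA$, the brackets $[L_\lambda a]=[\omega_\lambda a]$ and the Neveu--Schwarz relations are fixed by the definition. As in \cite[\S5.2]{RD}, the remaining brackets follow by applying the derivation $S$.
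\end{proof}

\subsection{The half twist}\label{sec:twist}

Suppose that $V$ has two commuting sectors $(\cA^\pm,G^\pm)$, and that $L^++L^-$ is a conformal vector with weight spaces $V_w$. Unless we say otherwise, the degree refers to the plus sector. By \eqref{eq:fusion} we have $G^+_r=Q_r+R_r$, where $Q_r$ raises and $R_r$ lowers the degree by one. Put
\[
Q=Q_{-1/2},\qquad R=R_{1/2},\qquad D=L_0^+-\tfrac12\sum_k k\,\pi_k .
\]
A vector of degree $k$ and weight $w$ has \emph{twisted weight} $N=w-\frac k2$. We write $V^{k,N}$ for the space of such vectors; on it $D+L_0^-=N$. The operators $Q_r$, $R_r$ and $\omega_m^+$ lower both $D$ and $N$, by $r+\frac12$, $r-\frac12$ and $m$ respectively. For $a\in V^k$ and $b\in V^l$ define
\[
a\circ_j b=\pi_{k+l}\bigl(a_{(j)}b\bigr).
\]
This is the product of conformal blocks used in \cite{dBNS}.

\begin{lemma}\label{lem:twist}
The products $\circ_j$ make $V$ a graded vertex superalgebra, and $Q$ is a derivation of it with $Q^2=0$. On the cohomology $H(V,Q)$ the translation operator is $L^-_{-1}$, and $D$ acts as a derivation.
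\end{lemma}

\begin{proof}
By \eqref{eq:fusion} the spaces $\bigoplus_{l\le k}V^l$ form a filtration compatible with all products and with $\partial$. The $\circ_j$ are the products of the associated graded vertex algebra, and $Q$ is induced by the derivation $G^+_{-1/2}$. The components of degree $2$ and $0$ of $(G^+_{-1/2})^2=L^+_{-1}$ are
\[
Q^2=0,\qquad QR_{-1/2}+R_{-1/2}Q=L^+_{-1}.
\]
So $L^+_{-1}$ vanishes on cohomology. The operator $D$ commutes with $Q$, and the commutator formula for $L_0^+$ gives
\[
D(a\circ_jb)=Da\circ_jb+a\circ_jDb+(L^+_{-1}a)\circ_{j+1}b .
\]
The last term vanishes on cohomology.
\end{proof}

\begin{definition}
The \emph{half twist} of $V$ is the generalized kernel of $D$ in $H(V,Q)$. By Lemma \ref{lem:twist} it is a vertex subalgebra. A vector $v\in V^k$ is a \emph{chiral primary} if $Dv=0$ and $v$ is killed by all positive modes of $G^+$, $L^+$ and $\omega^+$.
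\end{definition}

Call a subspace $C=\bigoplus_kC^k$ of $V$ a \emph{ground complex} if it is stable under $Q$ and $R$ and is killed by the operators $\omega^+_m$, $Q_r$, $R_r$ that lower $D$. The next lemma is an operator form of the unitarity bounds of \cite{SV,dBNS}. It is proved in Subsection \ref{sec:hodge}.

\begin{lemma}\label{lem:hodge}
On the degree $k$ part of a ground complex,
\[
D=a_k\,RQ+a_{k-1}\,QR ,
\]
where $a_{-1}=a_\ell=0$, and $(a_0,a_1,a_2)=(\frac12,\frac32,\frac76)$ for $G_2$, and $(a_0,a_1)=(\frac12,2)$ for $\Spin(7)$. In particular $D$ is homotopic to zero on a ground complex.
\end{lemma}

\section{The Chiral de Rham Complex}\label{sec:cdr}

Let $(M,g)$ be a compact connected oriented Riemannian $n$-manifold. Let $\Omega=\bigoplus_w\Omega_w$ be its smooth CDR with complex coefficients \cite{MSV,LL,BZHS}, and put $V=\bigoplus_w\Gamma(M,\Omega_w)$. On a chart, $\Omega$ is generated by smooth functions of the $\gamma^i$ and by fields $\beta_i,b_i,c^i$ of weights $1,\frac12,\frac12$, with $[{\beta_i}_\lambda\gamma^j]=[{b_i}_\lambda c^j]=\delta_i^j$. The section
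\[
G=c^i\beta_i+\partial\gamma^ib_i-\partial\bigl(c^i\,\partial_i\log\sqrt{\det g}\bigr)
\]
is globally defined. It generates a Neveu--Schwarz algebra of central charge $3n$, whose Virasoro vector $L$ defines the weights.

We have $\Omega_0=C^\infty$ and $\Omega_{1/2}=\Gamma(T\oplus T^*)$. Put $S=G_{(0)}$. For functions $f$ and sections $e,e'$ of $T\oplus T^*$,
\begin{equation}\label{eq:courant}
\begin{gathered}
Sf=df,\qquad [e_\lambda e']=(e,e'),\qquad [Se_\lambda f]=(e,df),\\
[Se_\lambda e']=[e,e'],\qquad [G_\lambda e]=Se+\lambda\dv e .
\end{gathered}
\end{equation}
Here $(Y+\xi,Y'+\xi')=\xi(Y')+\xi'(Y)$, the bracket is the Dorfman bracket, and $\dv e$ is the divergence of the vector part of $e$.

As a vector space $\Omega(U)=C^\infty(U)\otimes\FF$ on a chart $U$. Here $\FF$ is the Fock space of the oscillators $\gamma_m,\beta_m$ ($m\neq0$), $b_r,c_r$. The zero modes are $\gamma^i_0=x^i$ and $\beta_{i,0}=\partial_i$, and $f(\gamma)$ acts by its Taylor expansion at $x$. We give the oscillators $\gamma_m,c_r$ \emph{height} $1$ and the oscillators $\beta_m,b_r$ height $-1$. By the transformation laws of \cite{MSV}, a change of coordinates acts by a differential operator that does not lower the height. Its height-preserving part is the tensorial action on $\FF$.

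We introduce a parameter $\eps\in\CC^\times$ and, from now on, write elements of $\FF$ in terms of the oscillators
\[
\gamma'_m=\eps^{-1}\gamma_m,\qquad\beta'_m=\eps\beta_m,\qquad c'_r=\eps^{-1}c_r,\qquad b'_r=\eps b_r .
\]
Their commutators do not depend on $\eps$. A fixed operator that raises the height by $j$ acquires a factor $\eps^j$. In particular
\begin{equation}\label{eq:rescale}
\gamma^i(z)=x^i+\eps\gamma'^i(z),\qquad\eps\beta_i(z)=\beta_i'(z)+\eps z^{-1}\partial_i .
\end{equation}
We have $\FF=\FF^+\otimes\FF^-$, where $\FF^+$ is generated by $b'_a+\frac12c'^a$ and $\beta'_a+\frac12\partial\gamma'^a$, and $\FF^-$ by $i(b'_a-\frac12c'^a)$ and $i(\beta'_a-\frac12\partial\gamma'^a)$. Each factor is a copy of the flat model.

\subsection{Normal coordinates}

Let $\cP$ be a principal bundle of oriented orthonormal frames that is preserved by parallel transport. We regard sections of the bundle associated with $\FF_w$ as equivariant functions on $\cP$, and denote their space by $\Gamma(\FF_w)$. Then $\nabla_a$ is the $a$th standard horizontal vector field. For $u\in V_w$ and $p\in\cP$, let $u_p$ be the expression of $u$ in the normal coordinates defined by $p$, and put
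\[
\hat u(p)=u_p(0)\in\FF_w .
\]
This is a familiar device of formal geometry.

\begin{lemma}\label{lem:jets}
\begin{enumerate}[(i)]
\item The map $u\mapsto\hat u$ is a support-preserving bijection $V_w\to\Gamma(\FF_w)$. Under it all products of $V$ are polynomial in $\eps$.
\item We have $\partial^\alpha u_p(0)=(T_\alpha\hat u)(p)$ for a differential operator $T_\alpha$ of order at most $|\alpha|$, polynomial in $\eps$. Its principal part is $\nabla^\alpha$ plus terms that raise the height. Its coefficients are real analytic if $g$ and $\cP$ are.
\item At $\eps=0$ the operator $T_\alpha-\nabla^\alpha$ vanishes for $|\alpha|\le1$ and has order zero for $|\alpha|=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a fixed chart, $u\mapsto\hat u$ is the tensorial identification plus a differential operator that raises the height. The height is bounded on $\FF_w$, so a finite geometric series inverts this map. Together with \eqref{eq:rescale} this proves (i).

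As $p$ moves along $\nabla_a$, the normal chart changes by a vector field $\xi_a$ with $\xi_a(0)=\partial_a$. Hence $\nabla_au_p$ is the Lie derivative of $u_p$ along $\xi_a$. This Lie derivative equals $(S\xi_a)_{(0)}$, since both are derivations that commute with $S$ and they agree in weights $0$ and $\frac12$. It is a first order operator that does not lower the height, and its principal part is $\xi_a^i(\gamma)_0\,\partial_i$. Applying $\partial^\alpha$ at the origin gives
\[
\nabla_a\bigl(\partial^\alpha u_p(0)\bigr)=(\delta_{ai}+\nu_{ai})\,\partial_i\partial^\alpha u_p(0)+(\text{derivatives of $u_p$ at $0$ of order}\le|\alpha|),
\]
where the endomorphisms $\nu_{ai}$ raise the height. The matrix $1+\nu$ is unipotent, so (ii) follows by induction on $|\alpha|$.

At $\eps=0$ changes of coordinates are tensorial. So $u_p$ consists of the components of the tensor field $\hat u$ in normal coordinates, and (iii) follows.
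\end{proof}

\subsection{The Hermitian form}

\begin{lemma}\label{lem:form}
There is a Hermitian form on $V$ with orthogonal weight spaces, equal to the $L^2$ product on $V_0$, such that
\begin{equation}\label{eq:adjoints}
f_m^*=\bar f_{-m},\qquad e_r^*=-\bar e_{-r},\qquad G_r^*=G_{-r}.
\end{equation}
The same holds on compactly supported sections over any open set. For real $\eps$, the induced form on $\Gamma(\FF_w)$ is polynomial in $\eps$. Its value at $\eps=0$ is the integral of a fibrewise form, which is definite of sign $(-1)^k$ on $\Lambda^k\otimes\FF^-\subset\FF^+\otimes\FF^-$.
\end{lemma}

\begin{proof}
Give $\FF$ the form in which the vacuum has norm one and
\[
\gamma_m^*=\gamma_{-m},\qquad\beta_m^*=-\beta_{-m},\qquad b_r^*=-b_{-r},\qquad c_r^*=-c_{-r}.
\]
On a chart $U$ with $\det g=1$, tensor it with the $L^2$ product on $C_c^\infty(U)$. The local formulas for $f$, $e$ and $G$ give \eqref{eq:adjoints}. These properties determine the form, because the modes in \eqref{eq:adjoints} generate all compactly supported sections from $C_c^\infty(U)$. So the local forms agree on overlaps. They vanish on sections with disjoint supports, and they glue by a partition of unity, using Lemma \ref{lem:jets}(i).

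For real $\eps$ the primed oscillators have the same adjoints as the unprimed ones, which gives the polynomial dependence. The generators of $\FF^-$ have the standard unitary adjoints and those of $\FF^+$ have their negatives. This gives the signs.
\end{proof}

\section{Manifolds with exceptional holonomy}\label{sec:hol}

From now on $\cP$ is a torsion-free $\sH$-structure, so that the holonomy of $g$ lies in $\sH$; see \cite{Joyce,Sal}. The metric is Ricci-flat, hence real analytic \cite{DK}. Parallel tensors are then analytic, and so is $\cP$.

Let $E$ be a Hermitian bundle associated with $\cP$. Composing the covariant exterior derivative with the orthogonal projection onto $\sA^{k+1}$ gives operators
\[
\check d\colon\Gamma(\sA^k\otimes E)\longrightarrow\Gamma(\sA^{k+1}\otimes E).
\]
They form an elliptic complex, the \emph{canonical complex} \cite{Sal,RC,FU}. We write $\check H^k(M,E)$ for its cohomology. For $\Spin(7)$ the bundles $\sA^0\oplus\sA^2$ and $\sA^1$ are the half-spinor bundles, and the complex has the index of the twisted Dirac operator:
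\begin{equation}\label{eq:index}
\sum_k(-1)^k\dim\check H^k(M,E)=\int_M\hat A(M)\operatorname{ch}E .
\end{equation}
If the holonomy is all of $\sH$, the dimensions of the spaces $\check H^k(M,T)$ are
\begin{equation}\label{eq:betti}
(0,\ b_2+b_3,\ b_2+b_3,\ 0)\ \text{ for }G_2,\qquad(0,\ 1+b_2+b_4^-,\ b_3)\ \text{ for }\Spin(7);
\end{equation}
see \cite{dBNS,dOLS,ACSST}.

Let $E_N$ be the bundle associated with the weight $N$ part of $\FF^-$. With $T$ the complexified tangent bundle,
\[
\sum_Nq^NE_N=\bigotimes_{m\ge1}\operatorname{Sym}_{q^m}T\otimes\bigotimes_{m\ge1}\Lambda_{q^{m-1/2}}T .
\]
The \emph{elliptic genus} of $M$, in the Neveu--Schwarz normalization of \cite{BHKPW}, is
\[
\operatorname{Ell}(M)=q^{-n/16}\sum_Nq^N\int_M\hat A(M)\operatorname{ch}E_N .
\]

\section{The Chiral de Rham Complex over a manifold with exceptional holonomy}\label{sec:main}

\subsection{The two sectors}

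Let $(\sv_a)$ be a section of $\cP$ over a coordinate ball $U$, with dual frame $(\theta^a)$ and with $\nabla_{\sv_a}\sv_b=\Gamma_{abc}\sv_c$. Put
\[
\psi_a=\eps\,\sv_a+\frac{\theta^a}{2\eps},\qquad\chi_a=i\Bigl(\eps\,\sv_a-\frac{\theta^a}{2\eps}\Bigr).
\]
These generate commuting copies $F^+$ and $F^-$ of $F$. For $\eps>0$ they are the fermions of \cite{EHKZ,RD} for the metric $g/2\eps^2$, written in a frame. Thus $\eps\to0$ is the large volume limit. Replacing $\eps$ by $i\eps$ sends $(\psi,\chi)$ to $(\chi,-\psi)$, so our results cover the twist of either sector.

Free fermions split off as a tensor factor \cite{GS}:
\begin{equation}\label{eq:factor}
\Omega(U)=F^+\otimes F^-\otimes\cB ,
\end{equation}
where $\cB$ is their commutant. We have $\cB_0=C^\infty(U)$ and $\cB_{1/2}=0$. Since $\Omega(U)$ is generated in weights $\le1$, all weights of $\cB$ are integers. So $G=G^++G^-$, where $G^+$ is odd in the $\psi_a$ and even in the $\chi_a$, and $G^-$ has the opposite parities. In Subsection \ref{sec:frame} we compute
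\begin{equation}\label{eq:Gplus}
G^+=\psi_a\otimes\alpha_a-\frac\eps2\,\bigl((\psi_b\psi_c+\chi_b\chi_c)_{(-1)}\psi_a\bigr)\otimes\Gamma_{abc},
\end{equation}
where $\alpha_a\in\cB_1$ and $[{\alpha_a}_\lambda f]=\eps\,\sv_a(f)$. The holonomy condition says that, for each $a$, the matrix $(\Gamma_{abc})$ takes values in $\fh$.

\begin{theorem}\label{thm:sectors}
The algebras $\cA^\pm\subset F^\pm$ and the sections $G^\pm$ do not depend on the frame. They form two commuting sectors of $V$, and $L=L^++L^-$.
\end{theorem}

By Lemma \ref{lem:SV} this gives two commuting realizations of the Shatashvili--Vafa algebra. For $G_2$ their existence is the theorem of \cite{RD}.

\begin{proof}
Since $\sH$ is connected, two frames are locally joined by a path of frames. Let $\iota_t\colon F\to\Omega(U)$ be the corresponding embeddings as $F^+$. On generators, and hence on all of $F$, we have
\begin{equation}\label{eq:gauge}
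\tfrac{d}{dt}\iota_t=j(t)_{(0)}\circ\iota_t\qquad\text{for some }j(t)\in\iota_t(\fh)\otimes C^\infty(U).
\end{equation}
The vector $j(t)$ commutes with $\iota_t(\cA)$, so $\iota_t|_{\cA}$ is constant. Thus $\cA^+$ is globally defined, and likewise $\cA^-$. Condition (S1) holds locally by \eqref{eq:factor}, hence for $V$.

By \eqref{eq:Gplus}, the section $G^+$ is obtained from the $\psi_a$ by applying currents in $\fh$ and elements of $\cB$. So it is $\omega^+$-primary of weight $h$ and it commutes with $\cA^-$. Replacing $\eps$ by $i\eps$ gives the corresponding statements for $G^-$. Therefore
\begin{equation}\label{eq:Gpm}
G^\pm=h^{-1}\omega_0^\pm G ,
\end{equation}
and these sections are global.

The fermions are primary of weight $\frac12$ for $L$. Hence $L$ is the sum of the conformal vector of $F^+\otimes F^-$ and a vector in $\cB$. In particular $L$ is even in the $\psi_a$, and $L-\omega^\pm$ commutes with $\cA^\pm$. The part of $[G_\lambda G]=2L+n\lambda^2$ that is odd in the $\psi_a$ reads
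\[
[{G^+}_\lambda G^-]+[{G^-}_\lambda G^+]=0 .
\]
No nonzero vector of weight zero is odd in the $\psi_a$, so $[{G^-}_\lambda G^+]=x+\lambda y$. By skew-symmetry the last display says $2x=\partial y$. Both $x$ and $y$ are $\omega^+$-primary of weight $h$, because $G^-$ commutes with $\omega^+$. Then
\[
0=2\omega_1^+x=\omega_1^+\partial y=2\omega_0^+y=2hy .
\]
So $x=y=0$, and $G^+$ commutes with $G^-$.

It follows that $L=L^++L^-$, and that $L^-$ commutes with $G^+$ and $\cA^+$. So $L^+-\omega^+$ commutes with $\cA^+$, and $[{L^+}_\lambda G^+]=[L_\lambda G^+]=(\partial+\frac32\lambda)G^+$. The function $f=G^+_{(2)}G^+$ satisfies $0=G^-_{(0)}f=i\eps\,\sv_a(f)\chi_a$, so it is constant. Skew-symmetry gives $G^+_{(1)}G^+=\frac12\partial f=0$. The bracket $[{L^+}_\lambda L^+]$ follows by applying $G^+_{(0)}$ to $[{L^+}_\lambda G^+]$. This proves (S2) for the plus sector, and the minus sector is symmetric.
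\end{proof}

For real $\eps$ we have $\psi_{a,r}^*=-\psi_{a,-r}$ and $\chi_{a,r}^*=\chi_{a,-r}$. Hence
\begin{equation}\label{eq:star}
(\omega^\pm_m)^*=\omega^\pm_{-m},\qquad(\Phi^-_r)^*=-\Phi^-_{-r},\qquad(G^\pm_r)^*=G^\pm_{-r}.
\end{equation}
The last formula follows from $mhG^\pm_r=[\omega^\pm_m,G_{r-m}]-[\omega^\pm_0,G_r]$, a consequence of \eqref{eq:comm} below. On each weight space $\pi_k$ is a real polynomial in $\omega_0^+$, because the $h_k$ are distinct modulo $\ZZ$. So $D^*=D$ and $Q^*=R$.

\subsection{The half-twisted model}

Let $\cH(M)=\bigoplus\cH^k_N$ be the half twist of $V$, graded by the degree $k$ and the twisted weight $N\in\frac12\ZZ_{\ge0}$. It depends on $\eps$.

\begin{theorem}\label{thm:main}
For every $\eps\in\CC^\times$ the following hold.
\begin{enumerate}[(a)]
\item $\cH(M)$ is a graded vertex superalgebra and every $\cH^k_N$ is finite-dimensional. The algebra generated by the minus sector embeds in $\cH^0$. The translation operator is $L^-_{-1}$, and $L_0^--N$ is nilpotent on $\cH^k_N$.
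\item $\cH^k_0\cong\check H^k(M,\CC)$ and $\cH^k_{1/2}\cong\check H^k(M,T)$.
\end{enumerate}
For all $\eps$ outside a countable set the following hold as well.
\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item The chiral primaries in $V^{k,N}$ are $Q$-closed and map isomorphically onto $\cH^k_N$. On this space $L_0^-=N$. Moreover $\dim\cH^k_N\le\dim\check H^k(M,E_N)$.
\item Each $\cH^k$ is a direct sum of unitary irreducible lowest weight modules over the Shatashvili--Vafa algebra.
\item We have
\[
\sum_k(-1)^k\operatorname{tr}_{\cH^k}q^{L_0^--n/16}=\operatorname{Ell}(M).
\]
For $G_2$ the modules $\cH^k$ and $\cH^{3-k}$ are isomorphic up to a change of parity.
\end{enumerate}
\end{theorem}

The passage to the generalized kernel of $D$ cannot be omitted:

\begin{proposition}\label{prop:naive}
For every $\eps$, the part of $H(V,Q)$ of degree $1$ and twisted weight $1$ is infinite-dimensional.
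\end{proposition}

This is proved in Subsection \ref{sec:naive}. The proof of the theorem rests on the next two propositions, which are proved in Subsections \ref{sec:expansion} and \ref{sec:transfer}. We identify $V_w$ with $\Gamma(\FF_w)$ by Lemma \ref{lem:jets}, and we put $\KK=\CC((\eps))$.

\begin{proposition}\label{prop:expansion}
\begin{enumerate}[(i)]
\item The modes of the generators of both sectors, and the projections $\pi_k$, are differential operators with analytic coefficients and are polynomial in $\eps$. At $\eps=0$ they act fibrewise, as in the flat models $\FF^\pm$. Moreover
\[
\pi_k=\pi_k|_{\eps=0}+O(\eps^2),\qquad G^+_r=G^+_r|_{\eps=0}+\eps\,\psi_{a,r}\nabla_a+O(\eps^2).
\]
\item On $V_w$ there is a finite expansion
\[
D=D_0-\eps^2\Box+\sum_{j\ge3}\eps^jD_j .
\]
Here $\Box-\frac12\nabla^*\nabla$ has order zero and the $D_j$ have order at most two. The operator $D_0$ is a parallel diagonalizable endomorphism with eigenvalues in $\ZZ_{\ge0}$ and kernel $\bigoplus_k\sA^k\otimes E_{w-k/2}$.
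\item The only eigenvalue of the principal symbol of $D$ at a covector $\xi$ is $-\frac12\eps^2|\xi|^2$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:transfer}
Let $\mathbb V$ be a finite direct sum of spaces $\Gamma(\FF_w)$. Let $T$ be a differential operator from $\mathbb V$ to the sections of a vector bundle, polynomial in $\eps$. For all $\eps$ outside a discrete subset of $\CC^\times$,
\[
\dim_\CC\{v\in\mathbb V:\ D^2v=0,\ Tv=0\}=\dim_\KK\{v\in\mathbb V((\eps)):\ D^2v=0,\ Tv=0\}.
\]
On the right $\eps$ is a formal variable.
\end{proposition}

\subsection{Proof of the main theorem}

\subsubsection{Finiteness and low weights}\label{sec:finite}

By Proposition \ref{prop:expansion}(iii), the operator $D$ is elliptic and the spectrum of its principal symbol lies on one ray. So it has compact resolvent \cite{See}. Hence $V_w$ is the direct sum of the finite-dimensional generalized kernel of $D$ and a complement on which $D$ is bijective. The operators $Q$ and $\pi_k$ respect these decompositions. Therefore $\cH(M)$ is the cohomology of $Q$ on the generalized kernel of $D$ in $V$, and $\cH^k_N$ is finite-dimensional.

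The algebra generated by the minus sector lies in $V^0$ and is killed by $Q$ and $D$. There are no coboundaries in degree zero. With Lemma \ref{lem:twist} and the identity $L_0^-=N-D$, this proves (a).

Let $N\le\frac12$. By \eqref{eq:branch} and \eqref{eq:factor}, the local sections of degree $k$ and twisted weight $N$ form the space $\sA^k\otimes F^-_N\otimes\cB_0$. Positive modes of the currents in $\fh$ kill $\sA^k\otimes F^-_N$. So by \eqref{eq:gauge} this description changes tensorially with the frame, and $V^{k,N}\cong\Gamma(\sA^k\otimes E_N)$. For $u\in\sA^k\otimes F^-_N$ and $J$ in the diagonal copy of $\fh$,
\[
(J_{(-1)}\psi_a)_{(0)}u=\psi_{a(-1)}J_{(0)}u+J_{(-1)}\psi_{a(0)}u ,
\]
and the last term has degree less than $k$. Also, the zero mode of $-\frac12\Gamma_{abc}(\psi_b\psi_c+\chi_b\chi_c)$ acts on $u$ by the connection matrix of $\nabla_{\sv_a}$. So \eqref{eq:Gplus} gives $Q=\eps\check d$ on $V^{k,N}$.

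The space $\bigoplus_kV^{k,N}$ is a ground complex, as there are no negative twisted weights. By Lemma \ref{lem:hodge}, $D$ vanishes on its cohomology. This proves (b).

\subsubsection{Formal Hodge theory}\label{sec:formal}

By Lemma \ref{lem:jets}(i), the space $\mathbf V=\bigoplus_w\Gamma(\FF_w)[[\eps]]$ is a vertex algebra over $\CC[[\eps]]$. It has two commuting sectors. Indeed, (S1) follows again from the local splitting of the fermions, and the other conditions are polynomial identities in $\eps$. The Hermitian form and \eqref{eq:star} extend to $\mathbf V$, with $\bar\eps=\eps$.

On each weight space a finite product $\prod_{j\ge0}(D-j)$ vanishes modulo $\eps$. By completeness $\mathbf V=\bigoplus_{j\ge0}\mathbf V[j]$, where $D-j$ is topologically nilpotent on $\mathbf V[j]$. The operator $D$ is invertible on $\mathbf V[j]$ for $j>0$. Put $\cC=\mathbf V[0]$. Operators that lower $D$ by a positive integer kill $\cC$, and operators that commute with $D$ preserve it. So $\cC$ is a ground complex and a module over the minus sector, and
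\[
\cC^{k,N}/\eps\,\cC^{k,N}=\Gamma(\sA^k\otimes E_N).
\]
By Lemma \ref{lem:form}, the form is definite on $\cC^k\otimes\KK$: for $v\ne0$ the leading coefficient of $(-1)^k\langle v,v\rangle$ is positive.

Let $\mathbf Z=\bigoplus\mathbf Z^k_N$ be the kernel of $D$ in $\mathbf V\otimes\KK$. It lies in $\cC\otimes\KK$, and so does $\ker D^2$. Since $D$ is self-adjoint for a definite form, $\ker D^2=\mathbf Z$. For $v\in\mathbf Z^k$, Lemma \ref{lem:hodge} gives
\[
0=a_k\langle Qv,Qv\rangle+a_{k-1}\langle Rv,Rv\rangle .
\]
Both terms have sign $(-1)^{k+1}$, so $Qv=Rv=0$. We have shown:
\begin{equation}\label{eq:formalhodge}
\ker D^2=\mathbf Z,\quad\text{and $\mathbf Z^k$ consists of $Q$-closed chiral primaries.}
\end{equation}

Next we compute the Euler characteristic of $\mathbf Z$. Let $\Pi$ be the spectral projection onto $\ker D_0$, and let $\Pi'=1-\Pi$. At $\eps=0$ we have $G^+_r=\sum_{m\neq0}\psi_{a,r-m}\alpha_{a,m}$. So at $\eps=0$ the operators $Q$ and $R$ kill $\ker D_0$; they also commute with $\Pi$. Hence $Q$ and $R$ are divisible by $\eps$ on $\cC$. Applying $\Pi$ to the expansions in Proposition \ref{prop:expansion}(i), we find
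\[
\eps^{-1}Q\equiv\check d,\qquad\eps^{-1}R\equiv-\check d^*\qquad\text{on }\cC/\eps\,\cC .
\]
Lemma \ref{lem:hodge} shows that $D$ is divisible by $\eps^2$ on $\cC$. Comparing that lemma with Proposition \ref{prop:expansion}(ii) gives
\[
\Delta:=\Pi\,\Box\,\Pi=a_k\,\check d^*\check d+a_{k-1}\,\check d\check d^*\qquad\text{on }\Gamma(\sA^k\otimes E_N).
\]
So $\Delta$ is elliptic and self-adjoint, with kernel isomorphic to $\check H^k(M,E_N)$.

Work on finitely many weight spaces, put $\eps=i/s$, and write
\begin{equation}\label{eq:cD}
\cD=s^2D=s^2D_0+\Box+\sum_{l=1}^{l_0}s^{-l}B_l ,
\end{equation}
where the $B_l$ have order at most two. Choose $\delta>0$ below the nonzero spectrum of $\Delta$. For $0<|z|\le\delta$ and a smooth section $u$, the equation $(\cD-z)\sum_{j\ge0}s^{-j}w_j=u$ is equivalent to the recursion
\begin{equation}\label{eq:recursion}
\begin{aligned}
\Pi'w_j&=D_0^{-1}\Pi'\Bigl(\delta_{j,2}\,u-(\Box-z)w_{j-2}-\sum_lB_lw_{j-2-l}\Bigr),\\
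\Pi w_j&=(\Delta-z)^{-1}\Pi\Bigl(\delta_{j,0}\,u-\Box\,\Pi'w_j-\sum_lB_lw_{j-l}\Bigr),
\end{aligned}
\end{equation}
with $w_j=0$ for $j<0$. So $\cD-z$ is invertible on formal Laurent series. Integrating coefficient by coefficient, define
\[
\hat P=-\frac1{2\pi i}\oint_{|z|=\delta}(\cD-z)^{-1}dz .
\]
By the resolvent identity $\hat P$ is a projection. It commutes with $D$, $Q$, $R$ and $\pi_k$. It fixes $\ker D^2$, since $(\cD-z)^{-1}=-z^{-1}-z^{-2}\cD$ there. Modulo $\eps$ it is the projection $P_0$ onto $\ker\Delta\subset\ker D_0$. So it vanishes on $\mathbf V[j]$ for $j>0$, and it sends a basis of $\ker\Delta$ to a $\CC[[\eps]]$-basis of its image.

Over $\KK$, the image of $\hat P$ is thus a ground complex of dimension $\dim\check H^k(M,E_N)$ in bidegree $(k,N)$. It is the direct sum of $\mathbf Z$ and a ground complex on which $D$ is invertible. The latter is acyclic by Lemma \ref{lem:hodge}. Therefore
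\begin{equation}\label{eq:formalchi}
\begin{gathered}
\dim_\KK\mathbf Z^k_N\le\dim\check H^k(M,E_N),\\
\sum_k(-1)^k\dim_\KK\mathbf Z^k_N=\sum_k(-1)^k\dim\check H^k(M,E_N).
\end{gathered}
\end{equation}

\subsubsection{Formal unitarity}\label{sec:unitary}

Fix $k$. In this step all fields and degrees refer to the minus sector, which acts on $\mathbf Z^k$ with $L_0=N$. Let $\Prim_N\subset\mathbf Z^k_N$ be the common kernel of the positive modes of the generators. Let $\Desc_N\subset\mathbf Z^k_N$ be the sum of the images of their negative modes on $\mathbf Z^k$.

By \eqref{eq:star} and the commutation relations, the adjoint of the $r$th mode of a generator is a combination of $(-r)$th modes of generators. In particular $K_0^*=-K_0$. The form is definite, so
\begin{equation}\label{eq:primdesc}
\mathbf Z^k_N=\Prim_N\oplus\Desc_N .
\end{equation}

The brackets of the generators are normally ordered polynomials in the generators. The usual Poincar\'e--Birkhoff--Witt argument (see \cite{DSK}) then gives three facts. The zero modes preserve $\Prim_N$. The module generated by a joint eigenvector in $\Prim_N$ is spanned by monomials in the negative modes. An irreducible lowest weight module is determined by the eigenvalues of the zero modes on its generator.

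We claim that the zero modes are simultaneously diagonalizable on $\Prim_N$, with eigenvalues in $\CC$. The operator $\omega_0$ is diagonalizable with eigenvalues among the $h_l$, which settles the case of $\Spin(7)$.

For $G_2$ we must also consider $K_0$. Vectors in $\Prim_N$ are killed by $\Phi_{1/2}$ and $\Phi_{3/2}$, so only the degrees $0$ and $1$ occur. By \eqref{eq:fusion} the vector $K$ has degree $2$. Hence $K_0$ kills the degree $0$ part of $\Prim_N$ and preserves the degree $1$ part. Applying $S$ to \eqref{eq:null} gives
\[
:\!KK\!:\ =4:\!LX\!:-\,2:\!G\,SX\!:+:\!\Phi\,\partial\Phi\!:-\,2\partial^2X-\partial^2L .
\]
Take the zero mode on a vector of $\Prim_N$. The brackets $[K_\lambda K]$, $[L_\lambda X]$, $[G_\lambda SX]$ and $[\Phi_\lambda\Phi]$ are linear in $1$, $L$, $X$ and their derivatives. So $K_0^2$ equals a fixed polynomial in $L_0$ and $\omega_0$. On the degree $1$ part it is therefore a complex scalar. If the scalar is nonzero, $K_0$ is diagonalizable with complex eigenvalues. If it is zero, then $K_0=0$, because $K_0$ is skew-adjoint for a definite form. This proves the claim.

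Let $v\in\Prim_N$ be a joint eigenvector. On the complex span of the monomials in the modes applied to $v$, the form $\langle\cdot,\cdot\rangle/\langle v,v\rangle$ takes values in $\CC$ and is positive definite. So this span is a unitary irreducible module. Thus every system of eigenvalues on $\Prim_N$ is the lowest weight of a unitary irreducible module.

\subsubsection{Return to finite volume}

For $\eps\in\CC^\times$ let $Z^k_N$ be the kernel of $D$ in $V^{k,N}$. We apply Proposition \ref{prop:transfer} to finitely many operators $T$ in each weight, always including $1-\pi_k$ among the components of $T$ to fix the degree. The excluded values of $\eps$ form a countable set. Let $\eps$ lie outside it.

Compare the dimensions given by Proposition \ref{prop:transfer} with and without the further components $D$, $Q$ and the positive modes of $G^+,L^+,\omega^+$. By \eqref{eq:formalhodge} they are equal. So $\ker D^2=\ker D$, and $Z^k_N$ consists of $Q$-closed chiral primaries and has dimension $\dim_\KK\mathbf Z^k_N$. Conversely, chiral primaries lie in $\ker D$ by definition. By Subsection \ref{sec:finite} we get $\cH^k_N\cong Z^k_N$. With \eqref{eq:formalchi} this proves (c).

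Define $\Prim_N$ and $\Desc_N$ in $Z^k_N$ as before. Let $U_-$ be the map, from a finite direct sum of spaces $Z^k_{N-r}$ to $Z^k_N$, given by the negative modes of the generators. Let $U_+$ be the map in the opposite direction given by the positive modes. Then $\Prim_N=\ker U_+$ and $\Desc_N=\operatorname{im}U_-$, and
\[
\dim(\Prim_N\cap\Desc_N)=\dim\ker U_+U_--\dim\ker U_- .
\]
By Proposition \ref{prop:transfer} all these spaces have their formal dimensions. So do the joint eigenspaces in $\Prim_N$ for the finitely many complex systems of eigenvalues found in Subsection \ref{sec:unitary}. Hence $Z^k_N=\Prim_N\oplus\Desc_N$ as in \eqref{eq:primdesc}, and $\Prim_N$ is the sum of those eigenspaces.

By induction on $N$, the joint eigenvectors in the spaces $\Prim_N$ generate $Z^k$. Each of them generates an irreducible module. Otherwise a vector of least weight in a nonzero proper submodule would lie in $\Prim_{N'}\cap\Desc_{N'}$ for some $N'$. By Subsection \ref{sec:unitary} these irreducible modules are unitary. This proves (d).

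For $\Spin(7)$, part (e) follows from \eqref{eq:formalchi} and \eqref{eq:index}. For $G_2$, the operator $\Phi^+_{k-3/2}$ maps $V^{k,N}$ to $V^{3-k,N}$, commutes with $D$ there, and supercommutes with the minus sector. It is injective on $\omega^+$-primary vectors. So it gives injections $Z^k_N\to Z^{3-k}_N$ for all $k$, and these are bijective by finite dimensionality. Both sides of the formula in (e) then vanish. This completes the proof of Theorem \ref{thm:main}.\qed

\begin{remark}
By (b) and \eqref{eq:betti}, the graded algebra $\cH(M)$ determines $b_2+b_3$ for holonomy $G_2$, and $b_2+b_4^-$ and $b_3$ for holonomy $\Spin(7)$. So two manifolds with isomorphic half-twisted models satisfy the numerical mirror relations of \cite{SV}.
\end{remark}

\section{Computations}\label{sec:comp}

\subsection{The homotopy formula}\label{sec:hodge}

We prove Lemma \ref{lem:hodge}, omitting the superscript $+$. Put $W=G_{-1/2}\omega$. The commutator formula gives $[G_r,\omega_m]=W_{r+m}+(r+\frac12)hG_{r+m}$. Hence $[\omega_0,G_{-1/2}]=-W_{-1/2}$, and
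\begin{equation}\label{eq:comm}
[\omega_m,G_r]=[\omega_0,G_{r+m}]+mh\,G_{r+m}.
\end{equation}
Since $G_{-1/2}W=\partial\omega$ and $G_{1/2}W=4\omega-2hL$, we also have
\begin{equation}\label{eq:sumrule}
\bigl\{G_{1/2},[\omega_0,G_{-1/2}]\bigr\}=2hL_0-2\omega_0 .
\end{equation}

Let $v$ have degree $k$ in a ground complex. Then $G_{1/2}v=Rv$, and $Rv$, $v$, $Qv$ are $\omega$-primary of weights $h_{k-1},h_k,h_{k+1}$. If $k=\ell$, the terms containing $Qv$ below are absent. For $k=0$ the relation $\{G_{1/2},G_{-1/2}\}=2L_0$ gives $2Dv=RQv$, as required.

Let $k\ge1$, and put $t=h_{k-1}+h-h_k$. Put $\kappa=t/2h_{k-1}$ for $k\geq 2$; for $k=1$ we have $t=0$ and put $\kappa=0$. By \eqref{eq:comm},
\[
\omega_1G_{-1/2}v=t\,Rv,\qquad\omega_mG_{-1/2}v=0\ \ (m\ge2),\qquad\pi_kG_{1/2}\,\omega_{-1}Rv=t\,QRv .
\]
So $G_{-1/2}v=Qv+u+\kappa\,\omega_{-1}Rv$, where $u$ is $\omega$-primary of weight $h_{k-1}$. Put $x=\pi_kG_{1/2}u$. Apply $\{G_{1/2},G_{-1/2}\}=2L_0$ and \eqref{eq:sumrule} to $v$ and take components of degree $k$:
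\begin{align*}
2L_0v&=RQv+x+(1+\kappa t)\,QRv,\\
(2hL_0-2h_k)v&=(h_{k+1}-h_k)RQv+(h_{k-1}-h_k)x\\
&\qquad+\bigl((h_{k-1}+1-h_k)\kappa t+h_k-h_{k-1}\bigr)QRv .
\end{align*}
Add $h_k-h_{k-1}$ times the first equation to the second. The table in Section \ref{sec:va} gives $h+h_k-h_{k-1}=2h_k/k$, so the result is
\[
\frac{4h_k}{k}\,Dv=(h_{k+1}-h_{k-1})\,RQv+\bigl(2(h_k-h_{k-1})+\kappa t\bigr)QRv .
\]
After division by $4h_k/k$, the two coefficients are $(\frac32,\frac12)$, $(\frac76,\frac32)$, $(0,\frac76)$ for $G_2$ and $k=1,2,3$. They are $(2,\frac12)$, $(0,2)$ for $\Spin(7)$ and $k=1,2$.\qed

\subsection{The supercurrent in a frame}\label{sec:frame}

We prove \eqref{eq:Gplus}. Let $(e_I)$ be the orthonormal frame $(\psi_a,\chi_a)$ of $T\oplus T^*$. By \eqref{eq:factor},
\[
G=e_I\otimes\alpha_I+\partial e_I\otimes u_I+\tfrac16\,e_Ie_Je_K\otimes f_{IJK},
\]
with $\alpha_I\in\cB_1$ and with functions $u_I$ and $f_{IJK}$, the latter skew. Skew-symmetry and \eqref{eq:courant} give $[e_\lambda G]=Se-(\lambda+\partial)\dv e$. Therefore
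\[
u_I=e_{I(1)}G=-\dv e_I,\qquad f_{IJK}=e_{K(0)}e_{J(0)}e_{I(0)}G=-([e_I,e_J],e_K).
\]
Also $\alpha_I-Se_I$ commutes with functions, so $[{\alpha_I}_\lambda f]=(e_I,df)$.

The form $([\cdot,\cdot],\cdot)$ is skew on constant combinations of the $\sv_a$ and $\theta^a$. Up to permutation its only nonzero values are $([\sv_a,\sv_b],\theta^c)=C_{abc}:=\Gamma_{abc}-\Gamma_{bac}$. Hence
\begin{align*}
([\psi_a,\psi_b],\psi_c)&=\tfrac\eps2(C_{abc}+C_{bca}+C_{cab})=\eps(\Gamma_{abc}+\Gamma_{bca}+\Gamma_{cab}),\\
([\psi_a,\chi_b],\chi_c)&=\tfrac\eps2(C_{abc}-C_{bca}+C_{cab})=\eps\Gamma_{abc}.
\end{align*}
Since $\dv\sv_b=\Gamma_{aba}$, we obtain
\[
G^+=\psi_a\otimes\alpha_a-\eps\,\partial\psi_b\otimes\Gamma_{aba}-\tfrac\eps2\,(\psi_a\psi_b\psi_c+\psi_a\chi_b\chi_c)\otimes\Gamma_{abc}.
\]
This is \eqref{eq:Gplus}, because $(\psi_b\psi_c)_{(-1)}\psi_a=\psi_a\psi_b\psi_c+\delta_{ac}\partial\psi_b-\delta_{ab}\partial\psi_c$.\qed

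\subsection{The large volume expansion}\label{sec:expansion}

We prove Proposition \ref{prop:expansion}. Use the normal coordinates at $p\in\cP$ and the frame obtained from $p$ by radial parallel transport. Its coefficients satisfy $\sv_a^i=\delta_a^i+O(|x|^2)$.

Call a local section \emph{homogeneous} if it is a sum of terms $\eps^ju(\gamma)\,\mathsf m$ of the following kind. The factor $\mathsf m$ is a normally ordered monomial in $\eps b$, $\eps^{-1}c$, $\eps\beta$, $\eps^{-1}\partial\gamma$ and their derivatives. The function $u$ is a universal expression in the $\sv_a^i$, polynomial in their derivatives, with $j$ derivatives in total. By the Wick formula all products of homogeneous sections are homogeneous. The sections $\psi_a$, $\chi_a$ and $G$ are homogeneous. By \eqref{eq:Gpm}, so are all generators of the two sectors.

Expand a mode of such a section by \eqref{eq:rescale}. Each power of $\eps$ comes with exactly one derivative, acting on the frame or on the argument $u_p$. At the origin, the terms with no derivative on the frame are those of Euclidean space, and the terms with exactly one vanish. In the remaining terms the coefficient of $\partial^\alpha u_p(0)$ is divisible by $\eps^{2+|\alpha|}$.

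In Euclidean space $G^+=\psi_a\alpha_a$ with $\alpha_a=\eps\beta_a+\partial\gamma^a/2\eps$ and $\alpha_{a,0}=\eps\partial_a$. So there
\[
G^+_r=G^+_r|_{\eps=0}+\eps\,\psi_{a,r}\partial_a,\qquad L^+_0=L^+_0|_{\eps=0}+\tfrac12\eps^2\partial_a\partial_a ,
\]
and $\omega^+_0$ does not depend on $\eps$.

On $M$, the section $\omega^+$ contains no $\beta$, and $L^+$ is at most quadratic in $\beta$ because it has weight two. So $\pi_k$ has order zero and $L_0^+$ has order at most two. Lemma \ref{lem:jets} now gives (i) and the expansion in (ii). The description of $D_0$ follows from \eqref{eq:branch}.

The second order part of $L_0^+$ is $u^{ij}(\gamma)_0\,\partial_i\partial_j$, where $u^{ij}$ is the coefficient of $\beta_i\beta_j$ in $L^+$. On functions, \eqref{eq:courant} gives
\begin{equation}\label{eq:laplace}
L_0^+f=\tfrac12G^+_{1/2}\bigl(\eps\,\sv_a(f)\psi_a\bigr)=\tfrac12\eps^2\dv\operatorname{grad}f .
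\end{equation}
So $u^{ij}=\frac12\eps^2g^{ij}$. By Lemma \ref{lem:jets}(ii), the principal symbol of $D$ is $-\frac12\eps^2|\xi|^2$ plus an endomorphism that raises the height. Such an endomorphism is nilpotent, and (iii) follows.\qed

\subsection{From formal to finite volume}\label{sec:transfer}

We prove Proposition \ref{prop:transfer}, with the notation of Subsection \ref{sec:formal}. Fix an $\sH$-invariant inner product on each $\FF_w$ for which $D_0$ is self-adjoint. We write $L^2_m$ for Sobolev spaces. The letter $C$ denotes constants that may change from line to line.

\medskip\noindent\emph{Step 1: the generic dimension.}
Near any $\eps_0\in\CC^\times$, the Riesz projection of $D$ for a small circle around $0$ has finite rank and is holomorphic in $\eps$ on every Sobolev space \cite[Ch.~VII]{Kato}. Its image contains $\ker D^2$. So the left side in the proposition is locally the nullity of a holomorphic family of linear maps on a finite-dimensional space. As $\CC^\times$ is connected, it is constant outside a discrete set. It suffices to compute this constant for $\eps=i/s$ with $s$ in a half-plane $\Real s>s_0$.

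\medskip\noindent\emph{Step 2: the resolvent on a half-plane.}
Write $\Box=\Delta+\frac12\nabla^*\nabla\,\Pi'+\Xi$. Then $\Xi$ has order zero and $\Pi\,\Xi\,\Pi=0$. For $j\ge1$ and $\mu\ge0$,
\[
|js^2+\mu|=|\sqrt j\,s+i\sqrt\mu|\,|\sqrt j\,s-i\sqrt\mu|\ge|s|\Real s ,
\]
since both factors are at least $\Real s$ and one is at least $|s|$. Let $|z|=\delta$ and let $\Real s$ be large. By the spectral theorem, $s^2D_0+\Box-\Xi-z$ has an inverse $\cR_0+\cR'$, where $\cR_0=(\Delta-z)^{-1}\Pi$ and
\[
\|\cR'\|_{L^2\to L^2}\le\frac{C}{|s|\Real s},\qquad\|\cR'\|_{L^2\to L^2_2}\le\frac{C|s|}{\Real s}.
\]
By \eqref{eq:cD}, in the operator norm of $L^2$,
\[
(\cD-z)(\cR_0+\cR')=1+\Xi\,\cR_0+O(1/\Real s).
\]
We have $\cR_0\,\Xi\,\cR_0=0$, so $1+\Xi\,\cR_0$ has inverse $1-\Xi\,\cR_0$. As $\cD-z$ has index zero, it is invertible for $\Real s>s_0$ with $s_0$ large, and
\begin{equation}\label{eq:resolvent}
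(\cD-z)^{-1}=\cR_0+O(1/\Real s).
\end{equation}
The Riesz projection $P(s)$ of $\cD$ for the circle $|z|=\delta$ is therefore holomorphic in the half-plane, and $P(s)=P_0+O(1/\Real s)$. Let $(u_i)$ be a basis of $\ker\Delta$. For $s_0$ large the sections $P(s)u_i$ form a basis of the image of $P(s)$, and this image contains $\ker D^2$.

\medskip\noindent\emph{Step 3: analytic estimates.}
Give $\cP$ the analytic metric defined by $g$, the connection and an invariant metric on $\sH$. Let $\Lambda$ be the square root of its Laplacian. On equivariant functions $\Lambda^2-\nabla^*\nabla$ has order zero. Put $Y^m_\rho=e^{-\rho\Lambda}L^2_m$, with the norm that makes $e^{-\rho\Lambda}$ an isometry.

We use the following theorem of Boutet de Monvel \cite{BdM}, proved in \cite{Leb}. For all small $\rho_0>0$, the space $Y^m_{\rho_0}$ consists of the functions that extend holomorphically to the Grauert tube of radius $\rho_0$ with boundary values of Sobolev class $m+\frac14(\dim\cP-1)$, and the two norms are equivalent.

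Choose $\rho_0$ so small that the coefficients of $\Box$ and of the $B_l$ extend holomorphically beyond this tube. We may assume the same for the $u_i$, which are analytic by elliptic regularity. Then $\Box$ and the $B_l$ are bounded $Y^{m+2}_{\rho_0}\to Y^m_{\rho_0}$ for $m=0,2$. The operator $\Delta-z\colon\Pi Y^2_{\rho_0}\to\Pi Y^0_{\rho_0}$ is an injective compact perturbation of the isomorphism $\frac12\Lambda^2+1$. So it is invertible, with a bound that is uniform for $|z|=\delta$. The same bounds hold for $\rho=0$. By the three lines theorem they hold uniformly for $0\le\rho\le\rho_0$.

Let $|\cdot|_\rho$ be the norm of $Y^2_\rho$. For $\rho'<\rho$ the norm of $Y^4_{\rho'}$ is at most $C(\rho-\rho')^{-2}|\cdot|_\rho$. Solve \eqref{eq:recursion} with $u=u_i$, noting that $\Pi'u_i=0$. For $j\ge1$ we get
\begin{align*}
|\Pi'w_j|_{\rho'}&\le\frac{C}{(\rho-\rho')^2}\sum_{l=0}^{l_0}|w_{j-2-l}|_\rho ,&
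|\Pi w_j|_\rho&\le C\Bigl(|\Pi'w_j|_\rho+\sum_{l=1}^{l_0}|w_{j-l}|_\rho\Bigr).
\end{align*}
Given $J\ge1$, put $\rho_j=\rho_0(1-j/J)$. Induction on $j\le J$ gives $|w_j|_{\rho_j}\le C(CJ)^j$, with $C$ independent of $J$ and $z$. Taking $j=J$ yields
\[
\|w_j\|_{L^2_2}\le C^{j+1}j!\qquad\text{for all }j.
\]
Hence $(\cD-z)\sum_{j<J+2}s^{-j}w_j-u_i$ has $L^2$ norm at most $C^{J+1}J!\,|s|^{-J}$. Apply \eqref{eq:resolvent} and integrate over $z$. Writing $\hat Pu_i=\sum_js^{-j}u_{ij}$, we conclude that
\begin{equation}\label{eq:gevrey}
\Bigl\|P(s)u_i-\sum_{j<J}s^{-j}u_{ij}\Bigr\|_{L^2}\le C^{J+1}J!\,|s|^{-J}\qquad(J\ge0,\ \Real s>s_0).
\end{equation}

\medskip\noindent\emph{Step 4: comparison of ranks.}
Let $\mathcal G$ be the set of holomorphic functions on $\Real s>s_0$ that have an expansion in $s^{-1}$ with bounds as in \eqref{eq:gevrey}. It is a ring, and taking the expansion is a homomorphism $\mathcal G\to\CC[[s^{-1}]]$. This homomorphism is injective, by the classical uniqueness theorem underlying Borel summation. Indeed, if the expansion of $f$ vanishes, optimizing over $J$ gives $|f(s)|\le Ce^{-|s|/C}$. But a nonzero bounded holomorphic function on a half-plane satisfies $\int\log|f(\sigma+iy)|\,(1+y^2)^{-1}dy>-\infty$ along vertical lines.

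Consider the matrix whose columns are indexed by $i$, whose rows are indexed by the smooth sections $\phi$ of the dual of the target bundle of $(D^2,T)$, and whose entries are
\[
\int_M\phi\bigl((D^2,T)\,P(s)u_i\bigr).
\]
By Step 2, its nullity is the left side in the proposition at $\eps=i/s$. Move the operator $(D^2,T)$ onto $\phi$ by integration by parts. Then \eqref{eq:gevrey} shows that the entries lie in $\mathcal G$, and that their expansions are obtained by replacing $P(s)$ with $\hat P$. The $\hat Pu_i$ are a $\KK$-basis of a space that contains the formal kernel of $D^2$. So the nullity of the expanded matrix over $\KK$ is the right side in the proposition.

A minor vanishes identically if and only if its expansion vanishes. The generic rank on the half-plane therefore equals the rank over $\KK$.\qed

\subsection{Cohomology on descendants}\label{sec:naive}

We prove Proposition \ref{prop:naive}, again omitting the superscript $+$. Let $f$ be a function. Then $u=G_{-1/2}f$ is $\omega$-primary of weight $h$. Put $x=\pi_2G_{-3/2}u$. By \eqref{eq:comm} we have $\omega_1x=\pi_2\,\omega_0L_{-1}f=0$, and $\omega_2x=0$ for reasons of weight. So $\omega_0x=h_2x$. Now
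\[
QG_{-3/2}f=-x,\qquad Q\,\omega_{-1}u=-\pi_2[\omega_{-1},G_{-1/2}]u=-(h_2-2h)x .
\]
Hence
\[
y(f)=\omega_{-1}G_{-1/2}f-(h_2-2h)\,G_{-3/2}f\in V^{1,1}
\]
is $Q$-closed.

The operator $\Theta=G_{1/2}\,\omega_1-hG_{3/2}$ kills the coboundaries in $V^{1,1}$. Indeed, any $v\in V^{0,1}$ is $\omega$-primary of weight zero, so $\omega_1Qv=2hG_{1/2}v$ by \eqref{eq:comm}. Therefore $\Theta Qv=2hG_{1/2}^2v-2hL_1v=0$.

On the other hand, \eqref{eq:comm} and the Neveu--Schwarz relations give
\[
\Theta\,G_{-3/2}f=h(2L_0-n)f,\qquad\Theta\,\omega_{-1}u=4h(1-h)L_0f .
\]
For both groups $n(h_2-2h)=2(2-h_2)$, so
\[
\Theta\,y(f)=2h(2-h_2)(L_0+1)f .
\]
By \eqref{eq:laplace} the kernel of $L_0+1$ on functions is finite-dimensional. So the map $f\mapsto[y(f)]$ from $C^\infty(M)$ to $H(V,Q)$ has finite-dimensional kernel.\qed

\begin{thebibliography}{BHKPW}\small

\bibitem[AAG]{AAG} L.~\'Alvarez-C\'onsul, A.~De Arriba de La Hera, M.~Garcia-Fernandez, \emph{Vertex algebras from the Hull--Strominger system}, arXiv:2305.06836.

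\bibitem[ACSST]{ACSST} A.~Ashmore, A.~Coimbra, C.~Strickland-Constable, E.~E.~Svanes, D.~Tennyson, \emph{Topological $G_2$ and $\Spin(7)$ strings at 1-loop from double complexes}, arXiv:2108.09310.

\bibitem[BdM]{BdM} L.~Boutet de Monvel, \emph{Convergence dans le domaine complexe des s\'eries de fonctions propres}, C.~R.~Acad.\ Sci.\ Paris \textbf{287} (1978), A855--A856.

\bibitem[BHKPW]{BHKPW} N.~Benjamin, S.~M.~Harrison, S.~Kachru, N.~M.~Paquette, D.~Whalen, \emph{On the elliptic genera of manifolds of $\Spin(7)$ holonomy}, arXiv:1412.2804.

\bibitem[BL]{BL} L.~Borisov, A.~Libgober, \emph{Elliptic genera of toric varieties and applications to mirror symmetry}, Invent.\ Math.\ \textbf{140} (2000), 453--485.

\bibitem[BZHS]{BZHS} D.~Ben-Zvi, R.~Heluani, M.~Szczesny, \emph{Supersymmetry of the chiral de Rham complex}, Compos.\ Math.\ \textbf{144} (2008), 503--521.

\bibitem[dBNS]{dBNS} J.~de Boer, A.~Naqvi, A.~Shomer, \emph{The topological $G_2$ string}, Adv.\ Theor.\ Math.\ Phys.\ \textbf{12} (2008), 243--318.

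\bibitem[DGG]{DGG} A.~De Arriba de La Hera, M.~Galdeano, M.~Garcia-Fernandez, \emph{$G_2$-structures with torsion and the deformed Shatashvili--Vafa vertex algebra}, arXiv:2502.02769.

\bibitem[DK]{DK} D.~DeTurck, J.~Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ \textbf{14} (1981), 249--260.

\bibitem[dOLS]{dOLS} X.~de la Ossa, M.~Larfors, E.~E.~Svanes, \emph{Infinitesimal moduli of $G_2$ holonomy manifolds with instanton bundles}, arXiv:1607.03473.

\bibitem[DSK]{DSK} A.~De Sole, V.~Kac, \emph{Finite vs affine W-algebras}, Japan.\ J.~Math.\ \textbf{1} (2006), 137--261.

\bibitem[EHKZ]{EHKZ} J.~Ekstrand, R.~Heluani, J.~K\"all\'en, M.~Zabzine, \emph{Chiral de Rham complex on Riemannian manifolds and special holonomy}, Comm.\ Math.\ Phys.\ \textbf{318} (2013), 575--613.

\bibitem[FO]{FO} J.~M.~Figueroa-O'Farrill, \emph{A note on the extended superconformal algebras associated with manifolds of exceptional holonomy}, Phys.\ Lett.\ B \textbf{392} (1997), 77--84.

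\bibitem[FU]{FU} M.~Fern\'andez, L.~Ugarte, \emph{Dolbeault cohomology for $G_2$-manifolds}, Geom.\ Dedicata \textbf{70} (1998), 57--86.

\bibitem[GS]{GS} P.~Goddard, A.~Schwimmer, \emph{Factoring out free fermions and superconformal algebras}, Phys.\ Lett.\ B \textbf{214} (1988), 209--214.

\bibitem[Hel09]{Hel09} R.~Heluani, \emph{Supersymmetry of the chiral de Rham complex 2: commuting sectors}, Int.\ Math.\ Res.\ Not.\ (2009), 953--987.

\bibitem[Hel17]{Hel17} R.~Heluani, \emph{Recent advances and open questions on the susy structure of the chiral de Rham complex}, arXiv:1702.02205.

\bibitem[Joy]{Joyce} D.~Joyce, \emph{Riemannian holonomy groups and calibrated geometry}, Oxford Univ.\ Press, 2007.

\bibitem[Kac]{Kac} V.~Kac, \emph{Vertex algebras for beginners}, 2nd ed., Amer.\ Math.\ Soc., 1998.

\bibitem[Kap]{Kap} A.~Kapustin, \emph{Chiral de Rham complex and the half-twisted sigma-model}, arXiv:hep-th/0504074.

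\bibitem[Kat]{Kato} T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem[Leb]{Leb} G.~Lebeau, \emph{A proof of a result of L.~Boutet de Monvel}, in: Algebraic and analytic microlocal analysis, Springer, 2018, 541--574.

\bibitem[LL]{LL} B.~Lian, A.~Linshaw, \emph{Chiral equivariant cohomology I}, Adv.\ Math.\ \textbf{209} (2007), 99--161.

\bibitem[MSV]{MSV} F.~Malikov, V.~Schechtman, A.~Vaintrob, \emph{Chiral de Rham complex}, Comm.\ Math.\ Phys.\ \textbf{204} (1999), 439--473.

\bibitem[RC]{RC} R.~Reyes Carri\'on, \emph{A generalization of the notion of instanton}, Differential Geom.\ Appl.\ \textbf{8} (1998), 1--20.

\bibitem[RD]{RD} L.~O.~Rodr\'iguez D\'iaz, \emph{$G_2$ holonomy manifolds are superconformal}, arXiv:1606.09534.

\bibitem[Sal]{Sal} S.~Salamon, \emph{Riemannian geometry and holonomy groups}, Longman, 1989.

\bibitem[See]{See} R.~T.~Seeley, \emph{Complex powers of an elliptic operator}, Proc.\ Sympos.\ Pure Math.\ \textbf{10} (1967), 288--307.

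\bibitem[Son]{Song} B.~Song, \emph{Chiral Hodge cohomology and Mathieu moonshine}, arXiv:1705.04060.

\bibitem[SV]{SV} S.~L.~Shatashvili, C.~Vafa, \emph{Superstrings and manifolds of exceptional holonomy}, Selecta Math.\ \textbf{1} (1995), 347--381.

\bibitem[Wan]{Wang} W.~Wang, \emph{Rationality of Virasoro vertex operator algebras}, Int.\ Math.\ Res.\ Not.\ (1993), 197--211.

\bibitem[Wit]{Wit} E.~Witten, \emph{Two-dimensional models with $(0,2)$ supersymmetry: perturbative aspects}, Adv.\ Theor.\ Math.\ Phys.\ \textbf{11} (2007), 1--63.

\end{thebibliography}

\end{document}
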